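\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Meq}{\mathcal{M}^{\mathrm{eq}}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title{Stabilizers of $\Aut(\M)$-Invariant Measures}
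\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\omega$-categorical structures $\M$ for which every ergodic probability measure preserving action of $\Aut(\M)$ is essentially free or essentially transitive. This happens exactly when $\Aut(\M)$ is almost simple as a topological group and does not come from a pure set or a projective space over a finite field. We show that in these exceptional cases every remaining action is obtained by merging, in the sense of Ackerman, from a subgroup of finite covolume. We then use this to show that every ergodic invariant random subgroup of a topologically simple oligomorphic group is concentrated on one conjugacy class.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

There are two familiar ways to add random structure to a symmetric object. If we label the points of the Rado graph with independent uniform real numbers, then no symmetry survives and two samples are almost surely non-isomorphic. If instead we color the points with independent coin flips, then a great deal of symmetry survives and two samples are almost surely isomorphic. For many groups these are the only behaviors an invariant random object can have.

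\begin{definition}
Suppose a Polish group $G$ acts on $X$ in a Borel way and preserves a probability measure $\mu$. We say $\mu$ is \emph{essentially free} if almost every stabilizer $G_x$ is trivial, and \emph{essentially transitive} if some orbit has measure $1$. We say $G$ has \emph{rigid stabilizers} if every ergodic invariant measure, on every such $X$, is essentially free or essentially transitive.
\end{definition}

Stuck and Zimmer \cite{SZ94} showed that connected simple Lie groups of higher rank with trivial center have rigid stabilizers. Jahel and Joseph \cite{JJ23} found the same phenomenon among the closed oligomorphic groups, i.e.\ the groups $G=\Aut(\M)$ with $\M$ countable and $\omega$-categorical. They showed that $G$ has rigid stabilizers provided it is transitive, is not the full symmetric group, has no algebraicity and weakly eliminates imaginaries. These hypotheses exclude Boolean algebras, trees and all of the classical geometries, and leave open which oligomorphic groups have rigid stabilizers.

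The main result of this paper, Theorem~\ref{thm:main}, answers this question. Let $G^\circ$ be the intersection of the open subgroups of finite index in $G$. We show that $G$ has rigid stabilizers if and only if
\begin{itemize}
\item $G^\circ$ is topologically simple and has trivial centralizer in $G$, and
\item $G^\circ$ is isomorphic neither to $\Sym{\Nats}$ nor to $\PGL(V)$, where $V$ is a vector space of countably infinite dimension over a finite field.
\end{itemize}
For example, the homeomorphism group of the Cantor set has rigid stabilizers.

The exceptions arise as follows. The stabilizer $H$ of an infinite and co-infinite subset of $\Nats$, or of a hyperplane of $V$, has finite covolume. Ackerman \cite{Ack15} observed that an invariant measure on $G/H$ can be \emph{merged} with any $H$-invariant measure to give a $G$-invariant measure. As $H$ is far from simple, this produces actions which are neither free nor transitive. In Theorem~\ref{thm:decomposition} we show that this is the only mechanism. Specifically, suppose $G=G^\circ$, with no assumption of simplicity. Then every ergodic measure which is not essentially transitive is merged from an $H$-invariant measure whose stabilizers lie in a normal subgroup of $H$ with non-compact quotient. Here $H$ is either $G$ or the stabilizer of a subset or subspace.

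Undoing the merge lets us treat the exceptional groups along with the rest. In Theorem~\ref{thm:irs} we deduce that for \emph{every} topologically simple closed oligomorphic group, each ergodic invariant random subgroup is concentrated on a conjugacy class. This fails for oligomorphic groups in general (Example~\ref{ex:wreath}), and we do not characterize the non-simple groups for which it holds.

\subsection{Connections To Other Work}

The closest earlier work is that of Jahel and Joseph \cite{JJ23}. For oligomorphic groups their theorem is the case of Theorem~\ref{thm:main} with no algebraicity and weak elimination of imaginaries. They also prove Theorem~\ref{thm:irs} for those groups and for $\Sym{\Nats}$. We do not consider groups which fail to be oligomorphic.

Like them, we rely on the independence theorem of Jahel and Tsankov \cite{JT22}. The back and forth argument in Lemma~\ref{lem:atomic}, and the idea that a type of measure zero must be anchored at some element, come from the work of Ackerman, Freer, Kruckman and Patel \cite{AFKP17} on exchangeable structures. With imaginaries present the anchor need not be an element of $\M$, and a dense set of anchors need not determine an automorphism. We show that the second failure always comes from a normal subgroup or a strongly minimal set. The list of exceptions then follows from the classification of strictly minimal sets due to Zilber, Cherlin and Mills \cite{Zil93,CHL85}.

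The operation of merging, and the idea of decomposing a measure as a merge, are taken from \cite{Ack15}. There merging is used to pass from $\Aut(\M)$ up to $\Sym{\Nats}$, whereas we use it to pass from $G$ down to a subgroup. Our decomposition has a hypothesis which does not appear in \cite{Ack15}, and Example~\ref{ex:order} shows that some such hypothesis is needed.

\subsection{Outline}

In Section~\ref{sec:prelim} we collect what we need about imaginaries, strongly minimal sets and invariant measures. In Section~\ref{sec:fixed} we show that if an ergodic measure is not essentially transitive, then its stabilizers fix a dense set of imaginaries. In Section~\ref{sec:merge} we discuss merging and prove the decomposition result. In Section~\ref{sec:rigidity} we combine these to prove the three main theorems.

\subsection{Notation}

Throughout, $\M$ is a countably infinite $\omega$-categorical structure and $G=\Aut(\M)$. We let $\Meq$ be the set of imaginaries of $\M$, and regard finite tuples and finite sets of imaginaries as imaginaries. The open subgroups of $G$ are exactly the stabilizers $G_e$ for $e\in\Meq$. A subset of a $G$-orbit in $\Meq$ is \emph{definable} if it is invariant under an open subgroup.

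We let $\acl(e)$ be the set of imaginaries with finite $G_e$-orbit. It meets each $G$-orbit in a finite set. Elements of $\acl(\emptyset)$ are called \emph{algebraic}. We let $G_e^\circ$ be the pointwise stabilizer of $\acl(e)$, so that $G^\circ$ is the pointwise stabilizer of $\acl(\emptyset)$.

We write $\Sym{D}$ for the group of permutations of $D$. The letter $V$ always denotes a vector space of countably infinite dimension over a finite field $\mathbb{F}_q$, and $\Proj(V)$ is its projective space. We fix subspaces $V_1\subseteq V_2\subseteq\cdots$ with $\dim V_n=n$ and union $V$. Permutation groups carry the topology of pointwise convergence.

A \emph{$G$-space} is a standard Borel space with a Borel action of $G$. All measures are Borel probability measures. An invariant measure is \emph{ergodic} if every set which is preserved up to a null set by each $g\in G$ has measure $0$ or $1$. We say a set or function is \emph{strictly} invariant when no null sets are allowed.

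\section{Preliminaries}\label{sec:prelim}

\subsection{Imaginaries}

The following facts are standard.

\begin{lemma}\label{lem:strong}
Suppose $e\in\Meq$.
\begin{itemize}
\item[(a)] $G_e^\circ$ has finitely many orbits on each $G$-orbit in $\Meq$, and its orbits outside $\acl(e)$ are infinite.
\item[(b)] Every transitive $G^\circ$-set with open stabilizers is isomorphic to a $G^\circ$-orbit in $\Meq$. It is either a singleton or infinite.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many $G_e$-invariant equivalence relations on each $\M^n$. So the expansion of $\M$ by all $\acl(e)$-definable relations is $\omega$-categorical, and its automorphism group is $G_e^\circ$. As $G_e^\circ$ is normal in $G_e$, each $G_e$-orbit splits into finitely many $G_e^\circ$-orbits of equal size. This gives (a).

For (b), an open subgroup $K$ of $G^\circ$ contains $G^\circ\cap G_a$ for some tuple $a$. The set $Ka$ is a finite union of $G_a^\circ$-orbits and so is definable. Its stabilizer in $G$ is therefore some $G_f$, and $G_f\cap G^\circ=K$. If $G^\circ f$ is finite then $f$ is algebraic by (a), so $K=G^\circ$.
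\end{proof}

We will repeatedly use \emph{Neumann's lemma} \cite[Sec.~4.2]{Hod93}. It says that if a group acts on a set, $A$ and $B$ are finite, and every element of $A$ has infinite orbit, then $gA\cap B=\emptyset$ for some $g$.

\begin{definition}
A $G$-orbit $D\subseteq\Meq$ is \emph{minimal} if it is infinite and $\acl(d)\cap\acl(d')=\acl(\emptyset)$ for all distinct $d,d'\in D$.
\end{definition}

\begin{lemma}\label{lem:minimal}
For each $e\in\Meq$ there are $d_1,\dots,d_k\in\acl(e)$, each in a minimal orbit, such that for every non-algebraic $f\in\acl(e)$ some $d_i$ is in $\acl(f)$.
\end{lemma}

\begin{proof}
Suppose $f\in\acl(e)$. We claim that
\[
\acl(f)=\bigcap_{e'\in G_f^\circ e}\acl(e').
\]
The inclusion $\subseteq$ is clear. If $h\notin\acl(f)$ then $G_f^\circ h$ is infinite, so $g^{-1}h\notin\acl(e)$ for some $g\in G_f^\circ$, and hence $h\notin\acl(ge)$.

Now $G_e^\circ\leq G_f^\circ$, so $G_f^\circ e$ is a union of $G_e^\circ$-orbits. By Lemma~\ref{lem:strong}(a) there are thus only finitely many sets $\acl(f)$ with $f\in\acl(e)$. Let $\acl(f_1),\dots,\acl(f_k)$ be the smallest ones among those different from $\acl(\emptyset)$. Let $d_i$ be the finite set of conjugates of $f_i$ whose closure is $\acl(f_i)$. Then $\acl(d_i)=\acl(f_i)$. If $\acl(d_i)\cap\acl(gd_i)$ contains a non-algebraic $h$, then both closures equal $\acl(h)$, and so $gd_i=d_i$. Therefore $Gd_i$ is minimal.
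\end{proof}

\subsection{Strongly Minimal Sets}

An infinite definable set is \emph{strongly minimal} if each of its definable subsets is finite or cofinite.

\begin{theorem}[\cite{Zil93}, \cite{CHL85} Sec.~2]\label{thm:zilber}
Suppose $D$ is a strongly minimal $G^\circ$-orbit contained in a minimal orbit. Then the image of $G^\circ$ in $\Sym{D}$ is $\Sym{D}$, or $\PGL(V)$ acting on $\Proj(V)$, or $\AGL(V)$ acting on $V$.
\end{theorem}

To pass from the usual statement to this one, note that a strongly minimal set is stably embedded. So the image of $G^\circ$ is the full automorphism group of the structure induced on $D$ (see the appendix of \cite{CH99}). This structure is strictly minimal, and the classification gives the three groups above, possibly extended by field automorphisms. Field automorphisms are excluded by Lemma~\ref{lem:strong}(b).

When a set is not strongly minimal we will use it to produce an imaginary.

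\begin{lemma}\label{lem:commensurate}
Suppose $D$ is an infinite $G^\circ$-orbit which is not strongly minimal. Then there is an infinite $G^\circ$-orbit $O\subseteq\Meq$ with the following property. If $g\in G$, and $gA\mathbin{\triangle}A$ is finite for every definable $A\subseteq D$, then $g$ fixes $O$ pointwise.
\end{lemma}

\begin{proof}
Let $A\subseteq D$ be infinite, co-infinite and $G_a$-invariant. Declare $ga$ and $ha$ equivalent if $gA\mathbin{\triangle}hA$ is finite, let $e$ be the class of $a$, and let $O=G^\circ e$. For $h\in G^\circ$ the set $hA$ is a definable subset of $D$, so any $g$ as in the statement fixes $he$.

If $O$ is not infinite then $G^\circ$ fixes $e$. The size of $hA\mathbin{\triangle}A$ depends only on the orbit of $(a,ha)$, so it is bounded as $h$ ranges over $G^\circ$. Hence $G^\circ$ has a bounded orbit in the affine Hilbert space $1_A+\ell^2(D)$, and it fixes the circumcenter of this orbit. As $G^\circ$ is transitive on $D$, the circumcenter is a constant function. But then $A$ is finite or cofinite, a contradiction.
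\end{proof}

\subsection{Invariant Measures}

For a countable relational language $L$ let $\Str_L(\M)$ be the compact space of expansions of $\M$ by $L$. Every $G$-space is isomorphic to an invariant Borel subset of some $\Str_L(\M)$ \cite[Thm.~2.7.4]{BK96}. So studying invariant measures on $G$-spaces amounts to studying invariant random expansions of $\M$, and the stabilizer of an expansion is its automorphism group.

Suppose $\mu$ is an invariant measure on a $G$-space. For $A\subseteq\Meq$ let $\F_A$ be the $\sigma$-algebra generated by the sets which are $G_e$-invariant up to null sets for some finite tuple $e$ from $A$. Let $\F_0=\F_{\acl(\emptyset)}$. Note that $G^\circ$ fixes every set in $\F_0$ up to a null set.

\begin{theorem}[\cite{JT22} Thm.~3.4]\label{thm:jt}
If $\acl(e)\cap\acl(e')=\acl(\emptyset)$, then $\F_{\acl(e)}$ and $\F_{\acl(e')}$ are conditionally independent given $\F_0$.
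\end{theorem}

\section{Fixed Points of Stabilizers}\label{sec:fixed}

In this section $\mu$ is an ergodic invariant measure on a $G$-space $X$. We may assume $X=\Str_L(\M)$. For $d,d'\in\Meq$ the set $\{x\colon d'\in G_xd\}$ is analytic, and so all of the events below are $\mu$-measurable.

\subsection{Essential Transitivity}

For a tuple $a$ from $\M$ let $\mathcal{I}_a$ be the $\sigma$-algebra of strictly $G_a$-invariant Borel sets.

\begin{lemma}\label{lem:atomic}
If $\mu$ is purely atomic on every $\mathcal{I}_a$, then $\mu$ is essentially transitive.
\end{lemma}

\begin{proof}
For each $a$ choose a countable family $\mathcal{P}_a$ of disjoint atoms of $\mathcal{I}_a$ with conull union. We may do this so that $\mathcal{P}_{ga}=g\mathcal{P}_a$. By ergodicity $\mathcal{P}_\emptyset$ has one member. Let $\mathcal{E}$ consist of
\begin{itemize}
\item the members of the families $\mathcal{P}_a$,
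\item the sets $G_aQ$ for $Q\in\mathcal{P}_{ac}$, which are countable unions of translates of $Q$ and so lie in $\mathcal{I}_a$, and
\item the sets $\{x\colon x\models S(a)\}$ for $S\in L$.
\end{itemize}
Remove from $X$ the complement of each $\bigcup\mathcal{P}_a$ and every null set in the Boolean algebra generated by $\mathcal{E}$. What remains is a strictly invariant conull set $X_0$. Two points of $X_0$ in the same member of $\mathcal{P}_a$ belong to the same members of $\mathcal{E}\cap\mathcal{I}_a$.

Fix $x,y\in X_0$. Write $a\approx b$ if $b=ga$ for some $g$ such that $x$ and $g^{-1}y$ lie in the same member of $\mathcal{P}_a$. The empty tuples are related. Suppose $a\approx ga$ and $c\in\M$, and let $Q\in\mathcal{P}_{ac}$ contain $x$. Then $x\in G_aQ$, so $g^{-1}y\in hQ$ for some $h\in G_a$. Hence $ac\approx gh(ac)$, and $gh(ac)$ extends $ga$. The same argument applies with $x$ and $y$ exchanged.

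Back and forth gives a permutation $\sigma$ of $\M$ with $a\approx\sigma a$ for all $a$. As $G$ is closed, $\sigma\in G$. Finally $x\models S(a)$ if and only if $y\models S(\sigma a)$, so $\sigma x=y$.
\end{proof}

\subsection{Fixed Imaginaries}

\begin{proposition}\label{prop:fixed}
If $\mu$ is not essentially transitive, then there is an element $d$ of a minimal orbit such that $G_x$ fixes $d$ with positive probability.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:atomic} there are a tuple $a$ and a strictly $G_a$-invariant Borel function $t\colon X\to[0,1]$ whose law is not purely atomic. Let $T$ be the set of atoms of this law, so that $B=\{x\colon t(x)\notin T\}$ has positive measure. For $b=ga$ let $t_b(x)=t(g^{-1}x)$.

The conditional law of $t$ given $\F_0$ is invariant under both $G_a$ and $G^\circ$. The subgroup $G^\circ G_a$ has finite index by Lemma~\ref{lem:strong}(a). So by ergodicity this conditional law takes finitely many values, each with positive probability, and all of its atoms therefore lie in $T$. By Theorem~\ref{thm:jt},
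\begin{equation}\label{eq:collision}
\mu\{x\colon t_b(x)=t(x)\notin T\}=0\quad\text{whenever }\acl(a)\cap\acl(b)=\acl(\emptyset).
\end{equation}

Let $d_1,\dots,d_k$ be given by Lemma~\ref{lem:minimal} for $a$. Suppose $x\in B$ and each $d_i$ has infinite $G_x$-orbit. By Neumann's lemma there is $g\in G_x$ with $gd_i\notin\acl(a)$ for all $i$. Then $\acl(a)\cap\acl(ga)=\acl(\emptyset)$, since the closure of any non-algebraic element of $\acl(ga)$ contains some $gd_i$. But $t_{ga}(x)=t(x)$, so $x$ lies in one of the countably many null sets in \eqref{eq:collision}.

Hence for some $d=d_i$ and some $m$, the $G_d$-invariant event $E=\{x\colon|G_xd|\leq m\}$ has positive measure. Let $d'\neq d$ be conjugate to $d$. Then $d'\notin\acl(d)$, so $G_dd'$ is infinite. The number $\mu\{x\in E\colon d''\in G_xd\}$ is the same for all $d''\in G_dd'$, and these numbers sum to at most $m$. So they are all $0$, and $G_xd=\{d\}$ for almost every $x\in E$.
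\end{proof}

\subsection{Density of the Fixed Set}

Suppose $\mu$ is not essentially transitive. Let $D$ be the minimal orbit from Proposition~\ref{prop:fixed}, let $D_1,\dots,D_m$ be its $G^\circ$-orbits, and let
\[
R(x)=\{d\in D\colon G_x\text{ fixes }d\}.
\]

\begin{proposition}\label{prop:dense}
For almost every $x$ there is an $i$ such that $R(x)$ meets every infinite definable subset of $D_i$. For such $x$ and $i$, either $D_i$ is strongly minimal or $G_x$ fixes pointwise the infinite $G^\circ$-orbit given by Lemma~\ref{lem:commensurate} for $D_i$.
\end{proposition}

\begin{proof}
The conditional probability $\mu(d\in R\mid\F_0)$ is the same function $\pi_i$ for all $d\in D_i$, since $G^\circ$ acts trivially on $\F_0$. The event $\{\max_i\pi_i>0\}$ is invariant and has positive measure, so it is conull.

By Theorem~\ref{thm:jt} the events $\{d\in R\}$, for $d\in D$, are pairwise conditionally independent given $\F_0$. So if $A\subseteq D_i$ is infinite, the proportion of the first $n$ elements of $A$ which lie in $R$ converges to $\pi_i$ in $L^2$. Thus $R$ meets $A$ almost surely on $\{\pi_i>0\}$. As there are countably many definable sets, the first statement follows.

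Now let $g\in G_x$. It fixes a point of $D_i$ and so preserves $D_i$. If $A\subseteq D_i$ is definable then $gA\mathbin{\triangle}A$ is a definable subset of $D_i$. It misses $R(x)$, because $g$ fixes $R(x)$ pointwise, and so it is finite. The second statement now follows from Lemma~\ref{lem:commensurate}.
\end{proof}

\section{Merging of Measures}\label{sec:merge}

Suppose $X$ and $Y$ are $G$-spaces and $\nu$ is an invariant measure on $Y$ concentrated on the orbit of $y_0$. Let $H=G_{y_0}$. If $\mu'$ is an $H$-invariant measure on $X$, then $g\mu'$ depends only on $gy_0$.

\begin{definition}[cf.\ \cite{Ack15}]
The \emph{merge} of $\mu'$ and $\nu$ is the $G$-invariant measure
\[
\mu'\boxplus\nu=\int (g\mu')\times\delta_{gy_0}\,d\nu(gy_0)
\]
on $X\times Y$. We say its marginal on $X$ is \emph{merged from} $\mu'$ along $\nu$.
\end{definition}

We now give a condition on $\nu$ under which every invariant joining with $\nu$ is a merge.

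\begin{definition}
We say $\nu$ is \emph{local} if, for each $e\in\Meq$, every bounded function on $Y$ which is $G_e$-invariant up to null sets agrees almost everywhere with a strictly $G_e$-invariant Borel function.
\end{definition}

\begin{proposition}\label{prop:unmerge}
Suppose $\nu$ is local and $\eta$ is an invariant measure on $X\times Y$ with marginal $\nu$. Then $\eta=\mu'\boxplus\nu$ for some $H$-invariant measure $\mu'$ on $X$. Further, if $Z\subseteq X\times Y$ is strictly invariant, universally measurable and $\eta$-conull, then $(x,y_0)\in Z$ for $\mu'$-almost every $x$.
\end{proposition}

\begin{proof}
We may assume $X=\Str_L(\M)$. Let $(\eta_y)_{y\in Y}$ be the disintegration of $\eta$. There are countably many clopen sets $C\subseteq X$, and each has an open stabilizer $G_C$. The function $y\mapsto\eta_y(C)$ is $G_C$-invariant up to null sets. For one $C$ in each $G$-orbit choose a strictly $G_C$-invariant version $f_C$ of this function, and let $f_{gC}(y)=f_C(g^{-1}y)$.

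For almost every $y$ we have $f_C(y)=\eta_y(C)$ for all $C$. Choose such a point $y=g_0y_0$ and let $\mu'=g_0^{-1}\eta_y$. Then for every $g\in G$ and every clopen $C$,
\[
(g\mu')(C)=\eta_y(g_0g^{-1}C)=f_{g_0g^{-1}C}(g_0y_0)=f_C(gy_0).
\]
So $\mu'$ is $H$-invariant, and $g\mu'=\eta_{gy_0}$ for $\nu$-almost every $gy_0$. This says that $\eta=\mu'\boxplus\nu$. Finally, by invariance of $Z$ we have $\eta(Z)=\mu'\{x\colon(x,y_0)\in Z\}$.
\end{proof}

\begin{example}\label{ex:order}
Locality cannot be dropped. Let $G=\Sym{\Nats}$, let $x\in[0,1]^\Nats$ be a uniform i.i.d.\ sequence, and let $y$ be the linear order it induces. The law of $y$ is concentrated on the orbit of $(\mathbb{Q},<)$. If the law of $(x,y)$ were a merge, there would be a strictly increasing random map $\mathbb{Q}\to[0,1]$ all of whose values have the same law. This is impossible.
\end{example}

\subsection{Random Subsets and Subspaces}

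We will merge along two families of measures. For a countably infinite set $D$ and $0<p\leq1$, let $\beta_p$ be the law of the subset of $D$ containing each point independently with probability $p$. It is concentrated on one $\Sym{D}$-orbit.

For $r\geq0$ let $\gamma_r$ be the law of the kernel of a uniformly random linear map $\varphi\colon V\to\mathbb{F}_q^r$. It is concentrated on the subspaces of codimension $r$, which form one $\GL(V)$-orbit. It is also the only invariant measure on this orbit (cf.\ \cite{GO09}). Indeed, under any invariant measure $U\cap V_n$ has codimension $r$ in $V_n$ with probability tending to $1$, and on that event it is uniformly distributed. We identify a subspace $U$ with the subset $\Proj(U)$ of $\Proj(V)$.

\begin{lemma}\label{lem:local}
Suppose $D\subseteq\Meq$ is a $G$-orbit. If $G$ induces $\Sym{D}$ on $D$ then $\beta_p$ is local. If $D=\Proj(V)$ and $G$ induces $\PGL(V)$ on $D$ then $\gamma_r$ is local.
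\end{lemma}

\begin{proof}
Call $A\subseteq D$ a \emph{flat} if it is a finite set in the first case, and a finite-dimensional subspace in the second. Let $\mathcal{G}_A$ be the $\sigma$-algebra generated by the intersection of the random set with $A$.

For flats $A$ and $B$, the algebras $\mathcal{G}_A$ and $\mathcal{G}_B$ are conditionally independent given $\mathcal{G}_{A\cap B}$. This is clear for $\beta_p$. For $\gamma_r$, the restrictions of $\varphi$ to $A$ and $B$ are conditionally independent given its restriction to $A\cap B$, and the conditional laws of their kernels depend only on the kernel of that restriction.

Let $f$ be bounded and $G_e$-invariant up to null sets, and let $C$ be the flat $\acl(e)\cap D$. For a flat $A\supseteq C$ let $f_A=\mathbb{E}(f\mid\mathcal{G}_A)$. By Neumann's lemma there is $g\in G_e$ with $gA\cap A=C$, and so $\langle f_A,f_{gA}\rangle=\|f_C\|_2^2$. We also have $\|f-f_{gA}\|_2=\|f-f_A\|_2$. Letting $A$ increase to $D$ gives $\|f\|_2=\|f_C\|_2$, so $f=f_C$ almost everywhere. Now $f_C$ is a function of finitely many patterns on $C$. Setting it to $0$ on patterns of probability $0$ makes it strictly $G_e$-invariant.
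\end{proof}

\section{Rigidity}\label{sec:rigidity}

\subsection{Decomposition of Ergodic Measures}

\begin{theorem}\label{thm:decomposition}
Suppose $G=G^\circ$ and $\mu$ is an ergodic invariant measure on a $G$-space which is not essentially transitive. Then one of the following holds.
\begin{itemize}
\item[(a)] There is an infinite $G$-orbit in $\Meq$ which $\mu$-almost every stabilizer fixes pointwise.
\item[(b)] $G$ induces $\Sym{D}$ on an infinite orbit $D\subseteq\Meq$, and $\mu$ is merged from some $\mu'$ along some $\beta_p$.
\item[(c)] $G$ induces $\PGL(V)$ on an orbit $D=\Proj(V)\subseteq\Meq$, and $\mu$ is merged from some $\mu'$ along some $\gamma_r$.
\end{itemize}
In cases (b) and (c), $\mu'$ is invariant under the stabilizer $H$ of an infinite subset or finite-codimensional subspace $y_0\subseteq D$, and $G_x$ fixes $y_0$ pointwise for $\mu'$-almost every $x$.
\end{theorem}

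\begin{proof}
Let $D$ and $R(x)$ be as in Proposition~\ref{prop:dense}. Here $D$ is a single $G^\circ$-orbit. If it is not strongly minimal then (a) holds. Otherwise we are in one of the three cases of Theorem~\ref{thm:zilber}.

\smallskip\noindent\underline{Pure set:}
The law of $R$ is exchangeable and ergodic, so by de Finetti's theorem it is $\beta_p$ for some $p>0$. Apply Lemma~\ref{lem:local} and Proposition~\ref{prop:unmerge} to the law of $(x,R(x))$, taking $Z$ to be the set of $(x,y)$ such that $G_x$ fixes $y$ pointwise. This gives (b).

\smallskip\noindent\underline{Projective space:}
We use only that each point of $\Proj(V)$ is fixed by $G_x$ with the same probability $\pi>0$. Let $\Gamma_x\leq\GL(V)$ be the group of linear maps which induce on $\Proj(V)$ an element of $G_x$. Then $R(x)$ is the union of the sets $\Proj(U)$, where $U$ ranges over the joint eigenspaces of $\Gamma_x$. These eigenspaces are linearly independent. They can be recovered from $R(x)$ in a Borel way, since two points of $R(x)$ lie in the same eigenspace exactly when the line through them lies in $R(x)$.

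Suppose no eigenspace has finite codimension. At most one eigenspace meets $V_n$ in dimension greater than $n/2$, and the others together contribute at most $nq^{n/2}$ vectors. Let $c_n$ be the least codimension in $V_n$ of the intersection of $V_n$ with an eigenspace. If $c_n\leq c$ for infinitely many $n$, then each eigenspace witnessing this for some $n>2c$ also witnesses it for $n=2c+1$. So it is always the same eigenspace, and it has codimension at most $c$ in $V$. Hence $c_n\to\infty$, and the proportion of $\Proj(V_n)$ which lies in $R(x)$ tends to $0$.

The expectation of this proportion is $\pi$ for all $n$. So with positive probability, and by ergodicity almost surely, there is an eigenspace $U(x)$ of finite codimension. It is unique, and its codimension is almost surely a constant $r$. The law of $U(x)$ is invariant and so equals $\gamma_r$. Applying Lemma~\ref{lem:local} and Proposition~\ref{prop:unmerge} to the law of $(x,U(x))$ gives (c).

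\smallskip\noindent\underline{Affine space:}
The directions of lines form an orbit $\Proj(V)$ of imaginaries on which $G$ induces $\PGL(V)$. By Theorem~\ref{thm:jt}, two distinct points of $D$ both lie in $R(x)$ with positive probability, and then $G_x$ fixes the direction of the line through them. So the previous case applies to $\Proj(V)$.
\end{proof}

\subsection{Free and Transitive Actions}

\begin{theorem}\label{thm:main}
For a countably infinite $\omega$-categorical structure $\M$ and $G=\Aut(\M)$, the following are equivalent.
\begin{itemize}
\item[(1)] Every ergodic invariant measure on every $G$-space is essentially free or essentially transitive.
\item[(2)] $G^\circ$ is topologically simple, has trivial centralizer in $G$, and is not isomorphic as a topological group to $\Sym{\Nats}$ or to any $\PGL(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
First assume (2). Suppose $O\subseteq\Meq$ is an infinite $G^\circ$-orbit and let $K\leq G$ be its pointwise stabilizer. Then $K$ is closed and normalized by $G^\circ$, and $K\cap G^\circ\neq G^\circ$. So $K\cap G^\circ$ is trivial. As $[K,G^\circ]\subseteq K\cap G^\circ$, the group $K$ centralizes $G^\circ$ and is therefore trivial.

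Let $\mu$ be ergodic and not essentially transitive, and apply Proposition~\ref{prop:dense}. Suppose some $D_i$ is strongly minimal. By Theorem~\ref{thm:zilber} and the previous paragraph, there is a continuous bijective homomorphism from $G^\circ$ to $\Sym{D_i}$, $\PGL(V)$ or $\AGL(V)$. By the open mapping theorem for Polish groups it is a topological isomorphism. The first two groups are excluded by (2). So is the third, as the translations form a closed normal subgroup. Hence almost every $G_x$ fixes an infinite $G^\circ$-orbit pointwise, and so is trivial. Therefore (1) holds.

Now assume (2) fails. We find an infinite $G^\circ$-orbit $O\subseteq\Meq$ and a random subset $R\subseteq O$ such that
\begin{itemize}
\item the law of $R$ is invariant under the setwise stabilizer $H$ of $O$ in $G$, and
\item almost surely $R$ is non-empty and is fixed pointwise by a non-trivial element of $H$.
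\end{itemize}

If $N$ is a proper non-trivial closed normal subgroup of $G^\circ$, then $Na\neq G^\circ a$ for some tuple $a$. By Lemma~\ref{lem:strong}(b), the set of $N$-orbits on $G^\circ a$ is isomorphic to an infinite $G^\circ$-orbit $O\subseteq\Meq$, which $N$ fixes pointwise. Let $R=O$.

If $c\neq1$ centralizes $G^\circ$, let $D$ be a minimal orbit, which exists by Lemma~\ref{lem:minimal}. For $d\in D$ the group $G_d^\circ$ fixes $cd$. So $cd\in\acl(d)$ by Lemma~\ref{lem:strong}(a), and hence $cd=d$. Let $R=O$ be any $G^\circ$-orbit in $D$.

If $G^\circ$ is isomorphic to $\Sym{\Nats}$ or $\PGL(V)$, use Lemma~\ref{lem:strong}(b) to identify $\Nats$ or $\Proj(V)$ with a $G^\circ$-orbit $O$. Let $R$ have law $\beta_{1/2}$ or $\gamma_1$ respectively. It is fixed pointwise by a transposition or a transvection. In the projective case $H$ normalizes $\PGL(V)$, so it acts by collineations, and it preserves $\gamma_1$ by the uniqueness of that measure.

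In each case label the points of $R$ by uniform i.i.d.\ elements of $[0,1]$, and label all other points of $GO$ by a symbol $\ast$. The law $\mu'$ of this labeling is $H$-invariant. It is ergodic for $G^\circ$. Indeed, its restrictions to disjoint finite sets (to disjoint finite subspaces, in the projective case) are independent, and by Neumann's lemma $G^\circ$ can move any such set off itself.

Let $\mu$ be merged from $\mu'$ along the uniform measure on the finite set $G/H$. Then $\mu$ is ergodic, as $G$ permutes the translates of $\mu'$ transitively. Almost every stabilizer is non-trivial. Finally, the set of real labels used is constant on each orbit, and it is almost surely non-empty and disjoint from any given countable set. So every orbit is null and (1) fails.
\end{proof}

\begin{corollary}
Suppose $\M$ is unstable and $\Aut(\M)$ is topologically simple. Then every ergodic $\Aut(\M)$-invariant random expansion of $\M$ is either almost surely rigid or almost surely isomorphic to a fixed expansion.
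\end{corollary}

\begin{proof}
Here $G=G^\circ$ and the center of $G$ is trivial. If $G$ were isomorphic to $\Sym{\Nats}$ or $\PGL(V)$, then $\M$ would be bi-interpretable with a pure set or a projective space \cite{AZ86}, and so would be stable.
\end{proof}

This applies to the countable atomless Boolean algebra, whose automorphism group is simple by \cite{And58}. It also applies to the branch points of the universal Wa\.zewski dendrite, by \cite{DM19}. Neither structure satisfies the hypotheses of \cite{JJ23}.

\subsection{Invariant Random Subgroups}

The closed subgroups of $G$, with the Effros Borel structure, form a $G$-space under conjugation. An \emph{invariant random subgroup} is an invariant measure on this space. The stabilizer of a subgroup $K$ is its normalizer $N_G(K)$.

\begin{lemma}\label{lem:index}
Suppose $W$ is a finite-dimensional vector space over $\mathbb{F}_q$, and $B$ is a random additive subgroup of $\Hom(W,V)$ whose law is $\GL(V)$-invariant. Then almost surely, if $B$ contains an injective map then $B$ has finite index.
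\end{lemma}

\begin{proof}
The injective maps form one $\GL(V)$-orbit. So the probability $\theta$ that $B$ has infinite index and contains $t$ is the same for all injective $t$. Let $\rho_n$ be the proportion of $\Hom(W,V_n)$ which lies in $B$. On the event $E$ that $B$ has infinite index we have $\rho_n\to0$, so $\mathbb{E}(\rho_n1_E)\to0$. The proportion of injective maps in $\Hom(W,V_n)$ tends to $1$, so $\mathbb{E}(\rho_n1_E)\to\theta$. Hence $\theta=0$.
\end{proof}

\begin{theorem}\label{thm:irs}
If $G=\Aut(\M)$ is topologically simple, then every ergodic invariant random subgroup of $G$ is concentrated on a single conjugacy class.
\end{theorem}

\begin{proof}
Suppose $\mu$ is a counterexample. We have $G=G^\circ$, and $G$ acts faithfully on every infinite orbit in $\Meq$. We consider the three cases of Theorem~\ref{thm:decomposition}.

In case (a), $N_G(K)$ is almost surely trivial. Then $K$ is trivial and $N_G(K)=G$, which is absurd.

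In case (b), $G=\Sym{D}$. For $\mu'$-almost every $K$, the group $N_G(K)$, and hence $K$, fixes $y_0$ pointwise. But then any transposition of two points of $y_0$ centralizes $K$, a contradiction.

In case (c), $G=\PGL(V)$ and $y_0=\Proj(U)$ with $V=W\oplus U$ and $W$ finite-dimensional. For $\mu'$-almost every $K$, the group $N_G(K)$ fixes $\Proj(U)$ pointwise. Lift $K$ to a group of linear maps which are the identity on $U$. Each element of $K$ has the form
\[
w+u\mapsto bw+tw+u,\qquad\text{where }b\in\GL(W)\text{ and }t\in\Hom(W,U).
\]
The elements with $b=1$ form a subgroup of finite index in $K$, which we identify with an additive subgroup $A$ of $\Hom(W,U)$.

Regard $\GL(U)$ as a subgroup of $H$ acting trivially on $W$. Conjugation by $g\in\GL(U)$ sends $(b,t)$ to $(b,gt)$. As $\mu'$ is $H$-invariant, the law of $A$ is $\GL(U)$-invariant. Apply Lemma~\ref{lem:index} to $A\cap\Hom(W/W_1,U)$ for each subspace $W_1$ of $W$. We find that almost surely, for each $t\in A$, the group $A\cap\Hom(W/\ker t,U)$ has finite index in $\Hom(W/\ker t,U)$.

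Let $W_0=\bigcap_{t\in A}\ker t$. Then $\Hom(W/W_0,U)$ contains $A$, and it is the sum of the finitely many spaces $\Hom(W/\ker t,U)$ with $t\in A$. So $A$ has finite index in it. Therefore
\[
U'=\{u\in U\colon\Hom(W/W_0,\mathbb{F}_qu)\subseteq A\}
\]
is a subspace of finite codimension in $U$.

Choose representatives $(b_j,t_j)$ for the finitely many cosets of $A$ in $K$. Choose a non-zero $u_0\in U'$, and a non-zero functional $\ell$ on $U$ which vanishes on $u_0$ and on the image of each $t_j$. Let $g\in\GL(U)$ be the transvection $u\mapsto u+\ell(u)u_0$. Then $g$ commutes with each $(b_j,t_j)$. For $t\in A$ we have $g^{\pm1}t-t\in\Hom(W/W_0,\mathbb{F}_qu_0)\subseteq A$, so $g$ normalizes $A$. Thus $g$ normalizes $K$. But $g$ does not fix $\Proj(U)$ pointwise, a contradiction.
\end{proof}

We end by showing that the hypothesis of simplicity cannot be removed, even when $\M$ is totally categorical and has no algebraicity.

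\begin{example}\label{ex:wreath}
Let $\M$ be an equivalence relation with infinitely many infinite classes $C_0,C_1,\dots$. Independently for each $j$, choose a subset $s_j$ of $\{2,3,\dots\}$ by fair coin flips. Give the points of $C_j$ i.i.d.\ labels $(n,i)$, where $n\in s_j$ and $i<n$, with probabilities proportional to $2^{-n}$. Let $K_j\leq\Sym{C_j}$ consist of the permutations which preserve both the first coordinate of each label and the partition into sets with equal label. Let $K=\prod_jK_j$.

The law of $K$ is an invariant random subgroup of $\Aut(\M)$. It is ergodic because the data on different classes are i.i.d. Almost surely the orbits of $K_j$ are indexed by $n\in s_j$, and on the orbit with index $n$ it acts as $\Sym{\Nats}\wr\Sym{n}$. So the countable set $\{s_j\colon j\in\Nats\}$ depends only on the conjugacy class of $K$. As the law of $s_0$ is non-atomic, every conjugacy class is null.
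\end{example}

\begin{thebibliography}{AFKP17}

\bibitem[Ack15]{Ack15}
N.~Ackerman, \emph{Representations of Aut(M)-invariant measures}, arXiv:1509.06170.

\bibitem[AFKP17]{AFKP17}
N.~Ackerman, C.~Freer, A.~Kruckman and R.~Patel, \emph{Properly ergodic structures}, arXiv:1710.09336.

\bibitem[AZ86]{AZ86}
G.~Ahlbrandt and M.~Ziegler, \emph{Quasi finitely axiomatizable totally categorical theories}, Ann. Pure Appl. Logic 30 (1986), 63--82.

\bibitem[And58]{And58}
R.~D.~Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958), 955--963.

\bibitem[BK96]{BK96}
H.~Becker and A.~S.~Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem[CH99]{CH99}
Z.~Chatzidakis and E.~Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

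\bibitem[CHL85]{CHL85}
G.~Cherlin, L.~Harrington and A.~H.~Lachlan, \emph{$\aleph_0$-categorical, $\aleph_0$-stable structures}, Ann. Pure Appl. Logic 28 (1985), 103--135.

\bibitem[DM19]{DM19}
B.~Duchesne and N.~Monod, \emph{Structural properties of dendrite groups}, Trans. Amer. Math. Soc. 371 (2019), 1925--1949.

\bibitem[GO09]{GO09}
A.~Gnedin and G.~Olshanski, \emph{A $q$-analogue of de Finetti's theorem}, Electron. J. Combin. 16 (2009), R78.

\bibitem[Hod93]{Hod93}
W.~Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem[JJ23]{JJ23}
C.~Jahel and M.~Joseph, \emph{Stabilizers for ergodic actions and invariant random expansions of non-archimedean Polish groups}, arXiv:2307.06253.

\bibitem[JT22]{JT22}
C.~Jahel and T.~Tsankov, \emph{Invariant measures on products and on the space of linear orders}, J. \'Ec. polytech. Math. 9 (2022), 155--176.

\bibitem[SZ94]{SZ94}
G.~Stuck and R.~J.~Zimmer, \emph{Stabilizers for ergodic actions of higher rank semisimple groups}, Ann. of Math. 139 (1994), 723--747.

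\bibitem[Zil93]{Zil93}
B.~Zilber, \emph{Uncountably categorical theories}, Transl. Math. Monogr. 117, American Mathematical Society, 1993.

\end{thebibliography}

\end{document}
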